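\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\tr}{\operatorname{Tr}}

\title{An elementary proof of finiteness for universality lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kala, Kim, and Lee proved that quadratic lattices over a totally real number field $F$ can become universal over only finitely many totally real extensions $K/F$ of each degree. We give a short proof from Hermite reduction and the triangle inequality. It also bounds the discriminant of $K$ explicitly.
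\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Lagrange's sum of four squares is the oldest example of a \textit{universal} quadratic form. Over a totally real number field $K$, this name is given to the totally positive definite forms that represent the whole set $\co_K^+$ of totally positive integers. Such forms always exist by the work of Hsia--Kitaoka--Kneser \cite{HKK}, but they seldom come from a smaller field. For instance, although Maa{\ss} \cite{M} found that three squares suffice over $\Q(\sqrt5)$, Siegel \cite{Si} showed that no sum of squares is universal over any other totally real field $K\neq\Q$. The general question is the following.

\medskip

\textbf{Lifting problem.} \textit{Given a totally real number field $F$, which totally real extensions $K/F$ have a universal form with coefficients in $\co_F$?}

\medskip

For $F=\Q$, the answer is known in small degrees. Kala--Yatsyna \cite{KY1} settled the quadratic case, Kim--Lee \cite{KL} the cubic and biquadratic ones, and Kala--Yatsyna \cite{KY3} the remaining fields of degree at most $5$. The only proper extensions that occur there are $\Q(\sqrt5)$ and $\Q(\zeta_7+\zeta_7^{-1})$. For arbitrary $F$, Kala--Yatsyna \cite[Theorem 2]{KY2} proved that one \textit{fixed} form is universal over only finitely many extensions of each degree. Kala--Kim--Lee \cite[Theorem 1.1]{KKL} then allowed the form to vary with the field. Our purpose is to give a simpler proof of their theorem, which concerns quadratic lattices of any rank, free or not (the definitions are in Section \ref{sec:2}).

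\begin{thm}[Kala--Kim--Lee]\label{thm:intro1}
Fix a totally real number field $F$ and a positive integer $d$. Only finitely many totally real extensions $K/F$ of degree $d$ have a universal lattice of the form $L\otimes\co_K$, where $L$ is an $\co_F$-lattice.
\end{thm}

We prove this as part of Theorem \ref{thm:main}. The original proof, which is the only earlier one that we know of, has three steps. It first shows that each element of $\co_K^+$ is represented by the lift of an $\co_F$-lattice of rank at most $d+1$. It then embeds all lattices of these ranks into a single $\co_F$-lattice, by means of the theorem of Chan--Oh \cite[Theorem 5.7]{CO} on finite criterion sets; this is the deep step. Finally, it applies \cite[Theorem 2]{KY2} to that lattice. When $F=\Q$, the second step can instead be handled by the theorem of Conway--Sloane \cite{CS} on sums of squares of linear forms, together with a bound on Pythagoras numbers, as in \cite[Corollary 9]{KY2}.

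Our proof uses none of these results, and it never represents one lattice by another. The first two steps above are needed because the estimate in \cite[Lemma 4]{KY2} depends on the least eigenvalues of the Gram matrices of $L$. We replace it by an estimate that does not depend on $L$. If $v\in L\otimes\co_K$ and $\gamma$ lies in the codifferent of $K$, then $\tr_{K/F}(\gamma v)$ lies in $L$ up to a denominator depending only on $F$. By integrality, this vector is zero or has length bounded below, and so it vanishes when $\gamma$ is short enough (Lemma \ref{lem:trace}). Short elements $\gamma$ are supplied by the dual of a reduced integral basis of $K$ (Lemma \ref{lem:hermite}). Each lemma takes a few lines to prove, and beyond them we need only the basic properties of traces and of the codifferent.

The proof ends with the idea of Kala--Yatsyna \cite[Section 4]{KY2}: an integer of size $\lambda$ outside a suitable subfield is shifted to a totally positive one of size $O(\lambda)$, whose representability forces $\lambda^2\ll\lambda$. The two lemmas also have antecedents. Lemma \ref{lem:hermite} is a form of Hermite's classical reduction \cite{He}; measuring a basis together with its dual is familiar from Seysen \cite{Se}. The codifferent is applied to the lifting problem over $\Q$ in \cite{KY1,KL}, in combination with Kitaoka's results on minima of tensor products \cite[Chapter 7]{Ki}. For $d=2$, Lemma \ref{lem:trace} is close to the comparison of coefficients in \cite[Lemma 4.2 and Proposition 5.2]{KKL}.

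\medskip

All the constants in the argument are explicit. Effective criteria were given in \cite[Section 4]{KKL} for $d=2$ and $F$ of class number $1$. In Theorem \ref{thm:disc} we obtain the following bound, which needs neither restriction.

\begin{thm}\label{thm:intro2}
Let $K$ be one of the fields in Theorem $\ref{thm:intro1}$, and let $n=[K:\Q]$. Then the discriminants of $K$ and $F$ satisfy
\[
D_K\le (6n\cdot 4^n)^{n(d-1)}\,D_F^{\,d(2d-1)}.
\]
\end{thm}

The bound grows with the degree, and so it does not decide whether finiteness persists when $d$ is allowed to vary, a possibility raised in \cite{KKL}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and terminology}

From now on, $F\subseteq K$ are totally real number fields inside $\R$, with $d=[K:F]$ and $n=[K:\Q]$. We abbreviate $\tr_{K/\Q}$ to $\tr$. For a real embedding $\rho$ of $F$, the notation $\sigma\mid\rho$ means that $\sigma$ is an embedding of $K$ extending $\rho$. Thus $\rho(\tr_{K/F}(x))=\sum_{\sigma\mid\rho}\sigma(x)$ for $x\in K$. Embeddings and traces are applied to vectors coordinatewise.

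For a totally real number field $E$, let $D_E$ be its discriminant and $\delta_E=D_E^{1/[E:\Q]}$ its root discriminant. The \textit{codifferent}
\[
\co_E^\vee=\{\gamma\in E:\tr_{E/\Q}(\gamma\co_E)\subseteq\Z\}
\]
is a fractional ideal of norm $1/D_E$ \cite[Chapter III, \S2]{Ne}. Since $\tr_{F/\Q}(a\tr_{K/F}(\gamma))=\tr(a\gamma)$ for $a\in\co_F$ and $\gamma\in K$, we have
\begin{equation}\label{eq:codiff}
\tr_{K/F}(\co_K^\vee)\subseteq\co_F^\vee.
\end{equation}

Let $Q$ be a quadratic form in $r$ variables over $F$, and let $Q^\rho$ be the real form obtained by applying $\rho$ to its coefficients. We always assume that $Q$ is \textit{totally positive definite}, i.e., that every $Q^\rho$ is positive definite. An \textit{$\co_F$-lattice} $(L,Q)$ is a finitely generated $\co_F$-module $L\subset F^r$ that spans $F^r$ and satisfies the usual integrality condition $Q(L)\subseteq\co_F$. It need not be free or classical. For every fractional ideal $\mathfrak a$ of $F$ we have
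\begin{equation}\label{eq:ideal}
Q(\mathfrak aL)\subseteq\mathfrak a^2,
\end{equation}
because for $e_k\in L$, the value $Q(\sum a_ke_k)$ is a quadratic form in the $a_k$ whose coefficients $Q(e_k)$ and $Q(e_k+e_l)-Q(e_k)-Q(e_l)$ lie in $\co_F$.

We identify $L\otimes\co_K$ with the $\co_K$-span of $L$ in $K^r$. It is \textit{universal} if each $\alpha\in\co_K^+$ equals $Q(v)$ for some $v\in L\otimes\co_K$. Note that $\sigma(Q(v))=Q^\rho(\sigma(v))\ge0$ for all $v\in K^r$ and $\sigma\mid\rho$.

\subsection{Reduced bases}

For a basis $\omega_1,\dots,\omega_n$ of a Euclidean space, let $\omega_1^*,\dots,\omega_n^*$ be the \textit{dual basis}, so that $\langle\omega_i^*,\omega_k\rangle$ is $1$ for $i=k$ and $0$ otherwise. The next lemma is classical, and we prove it by Hermite's induction.

\begin{lem}\label{lem:hermite}
Every full $\Z$-lattice $\Lambda$ in an $n$-dimensional Euclidean space has a basis such that
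\[
\sum_{i=1}^n\|\omega_i\|\,\|\omega_i^*\|\le 2^n-1.
\]
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n>1$, let $\omega_1$ be a shortest non-zero vector of $\Lambda$. It is primitive, so the orthogonal projection of $\Lambda$ to $\omega_1^\perp$ is a full lattice there. Choose a basis $\eta_2,\dots,\eta_n$ of this lattice by induction, and lift it to vectors $\omega_i=\eta_i+t_i\omega_1\in\Lambda$ with $|t_i|\le\frac12$. Then $\omega_1,\dots,\omega_n$ is a basis of $\Lambda$, with dual basis
\[
\omega_1^*=\frac{\omega_1}{\|\omega_1\|^2}-\sum_{i\ge2}t_i\eta_i^*,\qquad \omega_i^*=\eta_i^*\quad(i\ge2).
\]
For $i\ge2$ we have $\|t_i\omega_1\|\le\frac12\|\omega_i\|$ by the choice of $\omega_1$, and hence $\|\eta_i\|^2\ge\frac34\|\omega_i\|^2$. These two inequalities give, in turn,
\[
\sum_{i=1}^n\|\omega_i\|\,\|\omega_i^*\|
\le 1+\frac32\sum_{i\ge2}\|\omega_i\|\,\|\eta_i^*\|
\le 1+\sqrt3\sum_{i\ge2}\|\eta_i\|\,\|\eta_i^*\|,
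\]
and the right-hand side is at most $1+2(2^{n-1}-1)=2^n-1$.
\end{proof}

The $n$ real embeddings of $K$ make $\co_K$ a full lattice in $\R^n$, with $\langle x,y\rangle=\tr(xy)$ for $x,y\in K$. In particular, all conjugates of $x$ lie in $[-\|x\|,\|x\|]$. The dual of an integral basis $\omega_1,\dots,\omega_n$ is a basis of $\co_K^\vee$, and
\begin{equation}\label{eq:expand}
x=\sum_{i=1}^n\tr(\omega_i^*x)\,\omega_i\qquad\text{for all }x\in K.
\end{equation}

\section{Finiteness for the lifting problem}\label{sec:3}

We will use universality only to represent one element, so the following notion from \cite[Definition 3.1]{KKL} is convenient.

\begin{defn}
An element of $\co_K^+$ is \textit{$F$-representable} if it equals $Q(v)$ for some $\co_F$-lattice $(L,Q)$ and some $v\in L\otimes\co_K$.
\end{defn}

\begin{lem}\label{lem:trace}
Let $(L,Q)$ be an $\co_F$-lattice, $v\in L\otimes\co_K\subset K^r$, and $\gamma\in\co_K^\vee$. If $\tr(\gamma x)\ne0$ for some coordinate $x$ of $v$, then
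\[
\|\gamma\|^2\,\tr(Q(v))\ge\delta_F^{-2}.
\]
\end{lem}

\begin{proof}
Put $u=\tr_{K/F}(\gamma v)\in F^r$. By the hypothesis and the transitivity of the trace, $u\neq0$. Writing $v=\sum b_ke_k$ with $b_k\in\co_K$ and $e_k\in L$, we see from \eqref{eq:codiff} that
\[
u=\sum_k\tr_{K/F}(\gamma b_k)\,e_k\in\co_F^\vee L.
\]
By \eqref{eq:ideal}, $Q(u)$ is therefore a totally positive element of $(\co_F^\vee)^2$. Its norm is at least $D_F^{-2}$, so $\rho(Q(u))\ge\delta_F^{-2}$ for some embedding $\rho$ of $F$. Now $\rho(u)=\sum_{\sigma\mid\rho}\sigma(\gamma)\sigma(v)$. The triangle inequality for the norm $\sqrt{Q^\rho}$ on $\R^r$, followed by the Cauchy--Schwarz inequality, yields
\begin{equation}\label{eq:triangle}
\delta_F^{-1}\le\sqrt{Q^\rho(\rho(u))}\le\sum_{\sigma\mid\rho}|\sigma(\gamma)|\sqrt{\sigma(Q(v))}\le\|\gamma\|\sqrt{\tr(Q(v))},
\end{equation}
as claimed.
\end{proof}

If some $L\otimes\co_K$ is universal, then all elements of $\co_K^+$ are $F$-representable. Hence the next theorem contains Theorem \ref{thm:intro1}.

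\begin{thm}\label{thm:main}
Suppose that all elements of $\co_K^+$ are $F$-representable. Then $K$ is generated over $F$ by elements $\omega\in\co_K$ with
\[
\|\omega\|\le C:=3n\cdot4^n\,\delta_F^2.
\]
For given $F$ and $d$, there are only finitely many such fields $K$.
\end{thm}

\begin{proof}
We may assume that $K\ne F$. Take a basis of $\co_K$ as in Lemma \ref{lem:hermite}, ordered so that $\|\omega_1\|\le\dots\le\|\omega_n\|$. Let $j$ be the least index with $K=F(\omega_1,\dots,\omega_j)$, and put
\[
E=F(\omega_1,\dots,\omega_{j-1}),\qquad\lambda=\|\omega_j\|,\qquad\alpha=\omega_j+\lfloor\lambda\rfloor+1.
\]
We have $\lambda\ge1$, as $\lambda^2=\tr(\omega_j^2)$ is a positive integer. So all conjugates of $\alpha$ lie in $(0,3\lambda]$. By hypothesis, $\alpha=Q(v)$ for some $\co_F$-lattice $(L,Q)$ and some $v\in L\otimes\co_K$.

The minimality of $j$ gives $\alpha\notin E$. As $Q$ has coefficients in $E$, some coordinate $x$ of $v$ lies outside $E$. By \eqref{eq:expand}, there is then an index $i\ge j$ with $\tr(\omega_i^*x)\ne0$. For this index, $\|\omega_i^*\|\le2^n/\|\omega_i\|\le2^n/\lambda$, and Lemma \ref{lem:trace} gives
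\[
\delta_F^{-2}\le\|\omega_i^*\|^2\,\tr(\alpha)\le\frac{4^n}{\lambda^2}\cdot3n\lambda.
\]
Thus $\lambda\le C$, and $\omega_1,\dots,\omega_j$ are the required generators.

Finally, $n$ and $C$ depend only on $F$ and $d$. The algebraic integers of degree at most $n$ with all conjugates in $[-C,C]$ form a finite set, since their minimal polynomials have bounded coefficients. Each field $K$ is obtained by adjoining a subset of this set to $F$.
\end{proof}

\begin{rmk}
Let $m$ be a positive integer, and suppose only that the elements of $m\co_K^+$ are $F$-representable. Representing $m\alpha$ in place of $\alpha$ proves the theorem with $mC$ in place of $C$. This recovers the full statement of \cite[Theorem 2]{KY2}, which concerns the representation of $m\co_K^+$ by the lift of a fixed lattice, with a bound independent of that lattice.
\end{rmk}

\section{Bounds on the discriminant}\label{sec:4}

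It remains to convert the bound on generators into Theorem \ref{thm:intro2}. Since $\delta_K^n=D_K$ and $\delta_F^n=D_F^d$, that theorem follows by raising the next inequality to the $n$th power.

\begin{thm}\label{thm:disc}
If all elements of $\co_K^+$ are $F$-representable, then $\delta_K\le(6n\cdot4^n)^{d-1}\,\delta_F^{\,2d-1}$.
\end{thm}

\begin{proof}
Let $\omega_1,\dots,\omega_j$ and $C$ be as in Theorem \ref{thm:main}. Put $E_k=F(\omega_1,\dots,\omega_k)$ and $d_k=[E_k:E_{k-1}]$, so that $E_0=F$ and $E_j=K$. The relative discriminant $\Delta_k$ of $E_k/E_{k-1}$ divides the discriminant of the minimal polynomial of $\omega_k$ over $E_{k-1}$. Each conjugate of the latter is a product of $d_k(d_k-1)$ differences of conjugates of $\omega_k$, and each difference has absolute value at most $2C$. Hence the absolute norm of $\Delta_k$ satisfies
\[
\mathrm N(\Delta_k)\le(2C)^{(d_k-1)[E_k:\Q]}.
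\]
The tower formula $D_{E_k}=D_{E_{k-1}}^{d_k}\mathrm N(\Delta_k)$ \cite[Chapter III, \S2]{Ne} now gives $\delta_{E_k}\le(2C)^{d_k-1}\delta_{E_{k-1}}$. As $\sum_k(d_k-1)\le d_1\cdots d_j-1=d-1$, we conclude that $\delta_K\le(2C)^{d-1}\delta_F$.
\end{proof}

The constant is generous. When the codifferent is known, it is better to apply Lemma \ref{lem:trace} directly.

\begin{exam}
Let $F=\Q$, and let $K$ be a real quadratic field of discriminant $D$. The element $\gamma=1/\sqrt D\in\co_K^\vee$ has $\|\gamma\|^2=2/D$, and $\tr(\gamma x)\ne0$ for every $x\in K\setminus\Q$. By Lemma \ref{lem:trace}, every irrational $\Q$-representable element $\alpha$ satisfies $\tr(\alpha)\ge D/2$. In fact $\tr(\alpha)>D/2$, for equality in the last step of \eqref{eq:triangle} would force the two conjugates of $\alpha$ to coincide.

Take $\alpha=(t+\sqrt D)/2\in\co_K^+$, where $t$ is the least integer with $t>\sqrt D$ and $t\equiv D\pmod 2$. If $\alpha$ is $\Q$-representable, then $D/2<t<\sqrt D+2$. This forces $D\le10$, and it excludes $D=8$, for which $t=4$. So $\Q(\sqrt5)$ is the only real quadratic field that can have a universal form with coefficients in $\Z$, as first proved in \cite[Theorem 1.1]{KY1}.
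\end{exam}

\end{document}
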